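\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbs}{\mathbb S}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rhou}{\rho_{\mathrm{uni}}}

\title[Energy minimizers on the sphere for attractive potentials]{Global energy minimizers on the sphere for nonlinear diffusion and general attractive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ground states of a free energy on $\bbs^d$ made of a porous-medium entropy with exponent $m$ and an attractive interaction of strength $\kappa$. Earlier classifications concern the quadratic potential. We allow every integrable potential that increases strictly with the distance, in every dimension $d\geq1$. For $m=2$ we classify the ground states for all $\kappa$. For $m>2$ we prove that the ground state is unique up to rotation outside an explicit bounded interval of $\kappa$, and we obtain the entire phase diagram for the quadratic potential and its small Lipschitz perturbations. Two examples show that, in this generality, neither the condition $m\geq2$ nor the exceptional interval can be dropped.
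\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

This paper is about the global minimizers, or ground states, of
\begin{equation}
\label{eq:E}
E[\rho]=\frac1{m-1}\int_{\bbs^d}\rho^m\dd\sigma+\frac\kappa2\iint_{\bbs^d\times\bbs^d}W(\dist(x,y))\rho(x)\rho(y)\dd\sigma(x)\dd\sigma(y).
\end{equation}
Here $d\geq1$, $m>1$, $\kappa>0$, $\sigma$ is the uniform probability measure on the unit sphere, $\dist$ is the geodesic distance, and $\rho$ ranges over the probability densities in $L^m(\sigma)$. We call $W:(0,\pi)\to\bbr$ \emph{attractive} if it is strictly increasing and $W(\dist(x,\cdot))\in L^1(\sigma)$. All potentials below are attractive, and they are bounded when $m<2$. Examples are the power laws $\|x-y\|^\alpha/\alpha$ with $\alpha>-d$, $\alpha\ne0$, the logarithm $\log\|x-y\|$, and the transformer potential $-e^{\beta x\cdot y}/\beta$. The entropy is smallest at the uniform distribution $\rhou\equiv1$. The question is when $\rhou$ ceases to be the ground state, and what replaces it.

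The best understood case is the quadratic (dipolar) potential $\frac12\|x-y\|^2$, that is,
\[
W_0(\theta)=1-\cos\theta .
\]
It is treated in \cite{FS,FL} for linear diffusion and in \cite{FPfast} for fast diffusion. For slow diffusion, Fetecau, Park and Vaidya \cite{FPV} found the ground states when $1<m\leq2$, and also when $m>2$ and $d=2$. Fetecau and Park \cite{FPstab} then extended the bifurcation diagram for $m>2$ to all $d\geq2$ and classified the stability of the equilibria. Our $\kappa$ is $|\bbs^d|^{m-1}$ times the one in these papers. Their analysis relies on the fact that $W_0$ sees only the centre of mass, which makes the equilibria explicit.

For other potentials on the sphere, phase transitions have been studied with linear diffusion \cite{SS,MR}. On the torus, Carrillo and Gvalani \cite{CG} gave criteria for continuous and discontinuous transitions with $m>1$. On $\bbr^d$, uniqueness for general attractive potentials was proved for $m=2$ in \cite{BDF,Kaib}, and for $m\geq2$ by Delgadino, Yan and Yao \cite{DYY}, who also showed that steady states need not be unique when $1<m<2$. Their uniqueness theorem cannot carry over to the sphere unchanged, since two different ground states coexist at the transition found in \cite{FPV} for $m>2$.

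We remove the assumption that the potential is quadratic. The following holds in every dimension $d\geq1$, where $\kappa_1$ is the linear stability threshold of $\rhou$ and uniqueness is always meant up to rotation.
\begin{itemize}
\item For $m=2$, the classification of \cite{FPV} is valid for every attractive potential (Theorem \ref{thm:m2}).
\item For $m>2$ and every attractive potential, the ground state is unique outside an explicit bounded interval of $\kappa$ (Theorem \ref{thm:general}). If the potential is a concave function of $x\cdot y$, this interval lies in $[\frac2m\kappa_1,2^{2m-3}\kappa_1)$. This covers the transformer potential, the logarithm, and the power laws with $\alpha\le2$.
\item The transition from $\rhou$ is discontinuous for every attractive potential if $2<m\leq d+3$, and for all $m>2$ in the concave case (Proposition \ref{prop:uni}).
\item For $m>2$ and $W$ equal or close to $W_0$, there is exactly one transition, and the non-uniform ground state is unique whenever it exists (Theorems \ref{thm:quad} and \ref{thm:near}).
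\end{itemize}
The main new tool is Lemma \ref{lem:concave}. It shows that on a hemisphere the interaction energy is convex along the interpolation curves introduced in \cite{DYY}.

One would like the non-uniform ground state to be unique for all $W$, $m$ and $\kappa$. We show that this is false. For $1<m<2$ it can fail at arbitrarily large $\kappa$ (Theorem \ref{thm:ex1}), and on the circle it can fail for every large $m$ (Theorem \ref{thm:ex2}). We do not decide whether it holds inside the exceptional interval for particular potentials far from $W_0$, nor whether Theorem \ref{thm:ex2} has an analogue for $d\geq2$.

{\em Summary.} Section \ref{sect:cp} collects general facts on ground states, and Section \ref{sect:uni} concerns the uniform distribution. Section \ref{sect:m2} settles $m=2$. The range $m>2$ is treated in Section \ref{sect:quad} for $W_0$ and in Section \ref{sect:general} for general $W$. The two examples are in Section \ref{sect:ex}. Two calculations are placed in the Appendix.

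\section{Critical points and symmetry of ground states}
\label{sect:cp}

Fix a pole $e\in\bbs^d$, write $t=x\cdot e=\cos r$, and let $x_1$ be a coordinate in a direction orthogonal to $e$. Let $B_r$ be the open cap of radius $r$ about $e$, and put
\[
v(r)=\sigma(B_r),\qquad A(r)=v'(r)=\mathrm{const}\cdot\sin^{d-1}r .
\]
A function on $\bbs^d$ is \emph{radially decreasing} if it is a non-increasing function of $r$. With $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\sigma)$,
\[
E[\rho]=\frac1{m-1}\int\rho^m\dd\sigma-\frac\kappa2\langle\rho,T\rho\rangle,\qquad Tf(x):=-\int W(\dist(x,y))f(y)\dd\sigma(y).
\]
The norm of $T$ on $L^2$ is at most $\|W\|_1:=\int_0^\pi|W|A\dd\theta$. Call $-w(\cos\theta)$ a \emph{polynomial potential} if $w$ is a polynomial that is non-decreasing on $[-1,1]$. By truncation, mollification and Bernstein approximation, every attractive $W$ is a $\|\cdot\|_1$-limit of polynomial potentials. These give operators of finite rank, so $T$ is compact on $L^2$.

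For a unit vector $n$, let $H=\{x\cdot n>0\}$ and let $x\mapsto\bar x$ be the reflection in $n^\perp$. The operator $T$ preserves parity under this reflection, and for odd $f$,
\begin{equation}
\label{eq:D}
Tf(x)=\int_HD(x,y)f(y)\dd\sigma(y),\qquad D(x,y):=W(\dist(x,\bar y))-W(\dist(x,y)).
\end{equation}
Since $W$ is strictly increasing, $D>0$ a.e.\ on $H\times H$.

A function is radially decreasing if and only if its odd part is non-negative on $H$ whenever $n\cdot e\geq0$. For a continuous function, compare the values at $x$ and $y$ by taking $n$ parallel to $x-y$. The general case follows by smoothing with the Poisson kernel, because by \eqref{eq:D} any kernel that is non-increasing in the distance preserves the sign condition. For the same reason, $T$ maps radially decreasing functions to radially decreasing functions.

The next lemma is standard. The symmetry argument is the two-point rearrangement of \cite{BT}.

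\begin{lemma}
\label{lem:basic}
{\rm(i)} Ground states exist. Each is radially decreasing after a rotation, and satisfies, for some constant $\lambda$,
\begin{equation}
\label{eq:EL}
\frac m{m-1}\rho^{m-1}=(\lambda+\kappa T\rho)_+\quad\text{a.e.}
\end{equation}
{\rm(ii)} Let $\kappa^{(j)}\to\kappa$ and $\|W_j-W\|_1\to0$, with $W_j=W$ if $m<2$. Any sequence of ground states $\rho_j$ for $(W_j,\kappa^{(j)})$ has a subsequence that converges in $L^m$ to a ground state for $(W,\kappa)$.
\end{lemma}

\begin{proof}
If $m\geq2$, polynomial approximation gives $|\langle\rho,T\rho\rangle|\leq\epsilon\|\rho\|_2^2+C_\epsilon$ for probability densities. If $m<2$, the interaction is bounded. In both cases it is weakly continuous on bounded subsets of $L^m$, so the direct method gives existence. The same bounds show that the $\rho_j$ in (ii) are bounded in $L^m$, that any weak limit is a ground state, and that the energies converge. Hence the $L^m$ norms converge and the convergence is strong.

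Varying a ground state along segments gives $\frac m{m-1}\rho^{m-1}-\kappa T\rho\geq\lambda$, with equality where $\rho>0$. This is \eqref{eq:EL}.

Rotate so that $\int x\rho\dd\sigma$ is a non-negative multiple of $e$. Fix $n$ with $n\cdot e\geq0$ and let $f$ be the odd part of $\rho$. Replacing $f$ by the odd function equal to $|f|$ on $H$ exchanges some of the values $\rho(x)$, $\rho(\bar x)$, so it preserves the entropy. By \eqref{eq:D} it strictly lowers $E$ unless $f$ has one sign on $H$. Since $2\int_H(x\cdot n)f\dd\sigma=\int(x\cdot n)\rho\dd\sigma\geq0$, we get $f\geq0$ on $H$.
\end{proof}

\section{Minimality of the uniform distribution}
\label{sect:uni}

Let $P_n$ and $\widetilde P_n$ be the Gegenbauer polynomials of $\bbs^d$ and $\bbs^{d+2}$, normalized to equal $1$ at $1$. With $z_n(r)=P_n(\cos r)$ and $\ell_n=n(n+d-1)$,
\begin{equation}
\label{eq:zn}
(Az_n')'=-\ell_nAz_n,\qquad P_n'=\frac{\ell_n}d\widetilde P_{n-1}.
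\end{equation}
By the Funk--Hecke formula, $T$ acts on spherical harmonics of degree $n\geq1$ as multiplication by
\[
\mu_n=-\int_0^\pi Wz_nA\dd\theta=\frac1d\int_{(0,\pi)}\widetilde P_{n-1}(\cos\theta)A(\theta)\sin\theta\dd W(\theta).
\]
There are no boundary terms, since monotonicity and integrability force $W\sin^d\theta\to0$ at both ends. Let $\omega$ be the probability measure on $(0,\pi)$ proportional to $\sin^d\theta\dd W(\theta)$. Then $\mu_1>0$, $|\mu_n|<\mu_1$ for $n\geq2$, and we define
\begin{equation}
\label{eq:constants}
\kappa_1=\frac m{\mu_1},\qquad\gamma=\frac{\mu_2}{\mu_1}=\int\cos\theta\dd\omega\in(-1,1),\qquad\bar\theta=\int\theta\dd\omega\in(0,\pi).
\end{equation}
For $W_0$ these equal $m(d+1)$, $0$ and $\pi/2$. If $W$ is a concave function of $\cos\theta$, then $\omega$ has a non-increasing density with respect to $\sin^{d+1}\theta\dd\theta$, so $\gamma\geq0$ and $\bar\theta\leq\pi/2$.

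Let $m\geq2$ and $u=\rho-1$. Taylor's formula gives
\begin{equation}
\label{eq:Taylor}
E[\rho]-E[\rhou]=\int\Theta(\rho)u^2\dd\sigma-\frac\kappa2\langle u,Tu\rangle,
\end{equation}
where $\Theta(z)=m\int_0^1(1-\tau)(1-\tau+\tau z)^{m-2}\dd\tau$. Note that $\Theta\geq\Theta(0)=1$ and $\Theta(1)=m/2$.

\begin{lemma}
\label{lem:isolated}
In Lemma \ref{lem:basic}{\rm(ii)}, suppose that $m\geq2$, $\kappa<\kappa_1$ and $\rho_j\neq\rhou$ for all $j$. Then no subsequence converges to $\rhou$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\rho_j\to1$ a.e.\ and $u_j=(\rho_j-1)/\|\rho_j-1\|_2$ converges weakly in $L^2$ to some $u$ of mean zero. Then $\min\{\Theta(\rho_j),m/2\}^{1/2}u_j$ converges weakly to $(m/2)^{1/2}u$. The expression \eqref{eq:Taylor} is non-positive at $\rho_j$ and $T$ is compact, so
\[
\max\Big\{1,\frac m2\|u\|_2^2\Big\}\leq\frac\kappa2\langle u,Tu\rangle\leq\frac\kappa{\kappa_1}\cdot\frac m2\|u\|_2^2 .
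\]
This is impossible for $\kappa<\kappa_1$.
\end{proof}

\begin{proposition}[Transition from the uniform distribution]
\label{prop:uni}
Let $m\geq2$. There is $\kappa_c\in[\frac2m\kappa_1,\kappa_1]$ such that $\rhou$ is the only ground state for $\kappa<\kappa_c$, is a ground state for $\kappa=\kappa_c$, and is not one for $\kappa>\kappa_c$. If $m>2$ and
\begin{equation}
\label{eq:first}
(m-3)(d+1)(1-\gamma)<2d(m-2),
\end{equation}
then $\kappa_c<\kappa_1$ and there is also a non-uniform ground state at $\kappa_c$. Condition \eqref{eq:first} holds for every $W$ if $2<m\leq d+3$, and for every $m>2$ if $\gamma\geq0$.
\end{proposition}

\begin{proof}
For $\rho\neq\rhou$, the quotient $(E[\rho]-E[\rhou])/\kappa$ is strictly decreasing in $\kappa$. By \eqref{eq:Taylor} it is positive if $\kappa<2/\mu_1$. It is negative for $\rho=1+\epsilon t$ if $\kappa>\kappa_1$ and $\epsilon$ is small. This proves the first statement.

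Let $Y=\sqrt{d+1}\,t$ and $M=\int Y^4\dd\sigma=3(d+1)/(d+3)$. The function $Y^2-1$ is a spherical harmonic of degree two. At $\kappa=\kappa_1$, the density $\rho=1+\epsilon Y+\epsilon^2\tau(Y^2-1)$ therefore satisfies
\[
E[\rho]-E[\rhou]=m\epsilon^4\Big[\frac{M-1}2\big((1-\gamma)\tau^2+(m-2)\tau\big)+\frac{(m-2)(m-3)M}{24}\Big]+O(\epsilon^5).
\]
For $\tau=-\frac{m-2}{2(1-\gamma)}$ the bracket equals
\[
\frac{m-2}{8(d+3)}\Big[(m-3)(d+1)-\frac{2d(m-2)}{1-\gamma}\Big].
\]
Thus \eqref{eq:first} implies $\kappa_c<\kappa_1$. Letting $\kappa\searrow\kappa_c$ in Lemmas \ref{lem:basic} and \ref{lem:isolated} gives a non-uniform ground state at $\kappa_c$. The last statement follows from $0<1-\gamma<2$, the identity $(m-3)(d+1)-d(m-2)=m-d-3$, and $d+1\leq2d$.
\end{proof}

On the torus, discontinuity for $2\leq m\leq3$ is proved in \cite{CG} without any monotonicity assumption on the potential.

\section{Case $m=2$}
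\label{sect:m2}

Here the derivative of \eqref{eq:EL} is a linear eigenvalue problem with a positive kernel. This idea comes from the Euclidean work \cite{BDF,Kaib}.

\begin{theorem}[Global energy minimizers for $m=2$]
\label{thm:m2}
Let $m=2$, $d\geq1$, and let $W$ be attractive. The ground states are
\begin{enumerate}
\item $\rhou$ alone, if $\kappa<\kappa_1$;
\item the densities $1+a\cdot x$ with $\|a\|\leq1$, if $\kappa=\kappa_1$;
\item the rotations of a single radially decreasing density, supported on a cap of radius less than $\pi$, if $\kappa>\kappa_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $u_n$ is the component of $\rho$ of degree $n$, then $E[\rho]-E[\rhou]=\sum_{n\geq1}(1-\kappa\mu_n/2)\|u_n\|_2^2$. This gives (1) and (2).

Let $\kappa>\kappa_1$ and let $\rho$ be a radially decreasing ground state, with $\{\rho>0\}=B_R$ up to a null set. Write $W$ as a polynomial potential plus a remainder of norm at most $1/\kappa$. For any rotation $O$, \eqref{eq:EL} gives
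\[
\|\rho\circ O-\rho\|_2\leq\frac\kappa2\|T(\rho\circ O-\rho)\|_2\leq\frac12\|\rho\circ O-\rho\|_2+C\|O-\mathrm{Id}\| .
\]
Hence $\rho\in H^1$. Its derivative along the rotations of the $(t,x_1)$-plane is $f=x_1\,\mathrm d\rho/\mathrm dt$. This function is odd in $x_1$, non-negative on $H=\{x_1>0\}$, and non-zero. Differentiating \eqref{eq:EL} gives
\begin{equation}
\label{eq:eig}
2f=\kappa\chi_{B_R}Tf .
\end{equation}
By \eqref{eq:D}, $Tf>0$ on $H$, so $f>0$ on $H\cap B_R$. If $R=\pi$, pairing \eqref{eq:eig} with $x_1$ gives $\kappa=\kappa_1$. Therefore $R<\pi$.

Let $\tilde\rho$ be a second such ground state, with $\tilde R\geq R$. By \eqref{eq:eig},
\[
2\langle f,\tilde f\rangle=\kappa\langle f,T\tilde f\rangle=\kappa\langle Tf,\tilde f\rangle=2\langle f,\tilde f\rangle+\kappa\int_{B_{\tilde R}\setminus B_R}\tilde f\,Tf\dd\sigma .
\]
The last integrand is positive a.e., so $\tilde R=R$. Now $f$ and $\tilde f$ are positive eigenfunctions of the compact self-adjoint operator with positive kernel $D$ on $L^2(H\cap B_R)$. By the Perron--Frobenius theorem, $f=c\tilde f$. Hence $\rho-c\tilde\rho$ is constant. It vanishes outside $B_R$, and the mass constraint gives $c=1$.
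\end{proof}

\section{Case $m>2$: the quadratic potential in every dimension}
\label{sect:quad}

In this section $W=W_0$ and $p=1/(m-1)$. For $d\geq2$ the shape of the branch of equilibria is known from \cite{FPV,FPstab}. We give a short proof that includes $d=1$ and yields the non-degeneracy needed in Section \ref{subsect:near}.

\subsection{Equilibria and critical values of $\kappa$}

For $\xi>-1$ define
\[
I_q(\xi)=\int_{\{t>-\xi\}}(\xi+t)^q\dd\sigma,\qquad\rho_\xi=\frac{(\xi+t)_+^p}{I_p},\qquad s(\xi)=\int t\rho_\xi\dd\sigma=\frac{I_{p+1}}{I_p}-\xi>0 .
\]
Since $T\rho$ is an affine function of $x$, the non-uniform solutions of \eqref{eq:EL} are the rotations of those $\rho_\xi$ for which
\begin{equation}
\label{eq:K}
\kappa=K(\xi):=\frac{p+1}{s\,I_p^{1/p}} .
\end{equation}
They are fully supported exactly when $\xi\geq1$.

\begin{lemma}
\label{lem:K}
Let $m>2$ and $d\geq1$. Then $K$ is continuous, $K(-1+)=\infty$ and $K(\infty)=\kappa_1$. There is $\bar\xi\in(-1,1)$ such that $K'<0$ on $(-1,\bar\xi)$ and $K'>0$ on $(\bar\xi,1)\cup(1,\infty)$.
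\end{lemma}

\begin{proof}
The functions $I_p$ and $s$ are continuous, and $C^1$ for $\xi\neq1$. As $\xi\searrow-1$ we have $I_p\to0$ and $s\to1$, so $K\to\infty$. Put $L=I_{p-1}/I_p$ and $\zeta=(p+d)s/p$. From $I_q'=qI_{q-1}$,
\begin{equation}
\label{eq:sprime}
s'=p\big(1-(s+\xi)L\big)=p\Big(1-\frac{I_{p+1}I_{p-1}}{I_p^2}\Big)<0,\qquad-\frac{K'}K=\frac{s'}s+L,
\end{equation}
where the sign is the Cauchy--Schwarz inequality. Apply the identity $\int(1-t^2)f'(t)\dd\sigma=d\int tf(t)\dd\sigma$ to $f=(\xi+t)_+^p$. At $\xi=1$ it gives $\zeta(1)=1$. For $\xi\neq1$ it gives, together with \eqref{eq:sprime},
\begin{equation}
\label{eq:Riccati}
(1-\xi^2)L=\zeta-\xi,\qquad(1-\xi^2)s'=p-d\xi s-(p+d)s^2 .
\end{equation}
Consequently
\begin{equation}
\label{eq:N}
-(1-\xi^2)\frac{K'}K=N(\xi):=\frac{p+d}\zeta+(1-p)\zeta-(d+1)\xi .
\end{equation}

At a zero $\xi\neq1$ of $N$ we have $\zeta'=-\zeta L$. Using \eqref{eq:Riccati}, and then $N=0$ to eliminate $\xi$, we find
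\begin{equation}
\label{eq:cross}
\begin{aligned}
(1-\xi^2)N'&=\Big(\frac{p+d}\zeta-(1-p)\zeta\Big)(\zeta-\xi)-(d+1)(1-\xi^2)\\
&=\frac{(1-p)(2p+d-1)}{d+1}\,(1-\zeta^2).
\end{aligned}
\end{equation}
Since $\zeta$ is strictly decreasing and $\zeta(1)=1$, the factors $1-\zeta^2$ and $1-\xi^2$ have opposite signs. As $p<1$, it follows that $N'<0$ at every zero other than $\xi=1$.

For $\xi>1$, $s$ is an odd analytic function of $1/\xi$. Comparing coefficients in \eqref{eq:Riccati} gives
\begin{equation}
\label{eq:infty}
\begin{aligned}
s&=\frac p{(d+1)\xi}\Big(1+\frac{(1-p)(p+d+1)}{(d+1)(d+3)\xi^2}+O(\xi^{-4})\Big),\\
N&=\frac{(1-p)(2p+d-1)}{(d+1)(d+3)\xi}+O(\xi^{-3}).
\end{aligned}
\end{equation}
Hence $K(\infty)=m(d+1)$. Also $N$ is positive near infinity and can only cross zero downwards, so $N>0$ on $(1,\infty)$.

On $(-1,1)$, $N$ has at most one zero, and $N(-1+)=2+d/p>0$. Since $N(1)=0$, a zero exists provided $N'>0$ just to the left of $1$. We have
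\[
N'=(p+d)\Big(\frac{p+d}{\zeta^2}-1+p\Big)\big((s+\xi)L-1\big)-(d+1).
\]
If $2p+d\leq2$, then $I_{p-1}(1)=\infty$, and Fatou's lemma gives $N'\to\infty$ as $\xi\nearrow1$. Otherwise the Beta integral gives $L(1)=\frac{p+d-1}{2p+d-2}$, and Fatou's lemma gives
\[
\liminf_{\xi\nearrow1}N'\geq\frac{d(2p+d-1)}{2p+d-2}-(d+1)=\frac{2(1-p)}{2p+d-2}>0 .
\]
So $N$ has exactly one zero $\bar\xi$ in $(-1,1)$, and \eqref{eq:N} gives the signs of $K'$.
\end{proof}

In the notation of \cite{FPV}, the critical values are $\kappa_3=K(\bar\xi)<\kappa_2=K(1)<\kappa_1$.

\subsection{Energy minimizers}

\begin{theorem}[Global energy minimizers for $W_0$]
\label{thm:quad}
Let $m>2$ and $d\geq1$. The equation
\[
I_p(\xi)^{m-1}=\xi-\frac{m-2}2\,s(\xi)
\]
has exactly one solution $\xi_c>-1$. It lies in $(0,\bar\xi)$, and $\kappa_c=K(\xi_c)\in(\kappa_3,\kappa_1)$. Up to rotation, the ground states are
\begin{enumerate}
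\item $\rhou$, if $\kappa<\kappa_c$;
\item $\rhou$ and $\rho_{\xi_c}$, if $\kappa=\kappa_c$;
\item $\rho_\xi$, with $\xi$ the unique solution of $K(\xi)=\kappa$ in $(-1,\xi_c)$, if $\kappa>\kappa_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G(\xi)$ be the value of $E[\rho_\xi]-E[\rhou]$ at $\kappa=K(\xi)$. Since $mp=p+1$,
\[
G=p\big(I_{p+1}I_p^{-m}-1\big)-\frac12Ks^2=p\Big[I_p^{1-m}\Big(\xi-\frac{m-2}2s\Big)-1\Big].
\]
By \eqref{eq:K} and \eqref{eq:sprime}, $(pI_{p+1}I_p^{-m})'=Kss'$, so $G'=-\frac12K's^2$ for $\xi\neq1$. Also $G(\infty)=0$. By Lemma \ref{lem:K}, $G$ is positive on $[\bar\xi,\infty)$ and strictly increasing on $(-1,\bar\xi]$. It is negative for $\xi\leq0$, so it has a unique zero $\xi_c\in(0,\bar\xi)$.

A non-uniform ground state is a rotation of some $\rho_\xi$ with $K(\xi)=\kappa$ and $G(\xi)\leq0$, that is, with $\xi\leq\xi_c$. Since $K$ maps $(-1,\xi_c]$ bijectively onto $[K(\xi_c),\infty)$, the classification follows. Proposition \ref{prop:uni} gives $\kappa_c<\kappa_1$.
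\end{proof}

\begin{remark}
If $1<m<2$, then \eqref{eq:cross} shows that $N$ can only cross zero upwards at $\xi\ne1$. It is positive near $-1$ and, by \eqref{eq:infty}, negative near infinity. Hence $K$ is strictly decreasing and $G<0$, which recovers the classification in \cite{FPV} for this range. The ground states for $W_0$ are thus determined for all $m>1$, $d\geq1$ and $\kappa>0$.
\end{remark}

\section{Case $m>2$: general attractive potentials}
\label{sect:general}

\subsection{Convexity on a hemisphere}

For $q\geq1$ let $\nu_q=q\chi_{B_r}$, where $v(r)=1/q$. This is the uniform probability density of height $q$ on a cap. It is supported in the closure of the hemisphere $\Omega=B_{\pi/2}$ exactly when $q\geq2$.

\begin{lemma}
\label{lem:concave}
For every attractive $W$, the function $J(q_1,q_2)=\langle\nu_{q_1},T\nu_{q_2}\rangle$ is concave on $[2,\infty)^2$.
\end{lemma}

The Euclidean counterpart is the key step of \cite{DYY}. Our proof uses a first-order hyperbolic system satisfied by the entries of the Hessian, in the spirit of Weinberger's maximum principle \cite{Wein}.

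\begin{proof}
Concavity survives pointwise limits, so we may take a polynomial potential, with $w=\sum w_nP_n$ a finite sum. By \eqref{eq:zn}, the mean of $z_n$ over $B_r$ is $y_n=-Az_n'/(\ell_nv)$ for $n\geq1$. Let $v(r_i)=1/q_i$, and write $v_i=v(r_i)$, $A_i=A(r_i)$. The Funk--Hecke formula gives
\[
T\nu_{q_2}=w_0+\sum_{n\geq1}w_ny_n(r_2)z_n,\qquad J=w_0+\sum_{n\geq1}w_ny_n(r_1)y_n(r_2).
\]
Put $g_n=z_n-y_n$ and
\[
k(r_1,r_2)=\sum_{n\geq1}\frac{w_n}{\ell_n}z_n'(r_1)z_n'(r_2),\qquad Q(r_1,r_2)=\sum_{n\geq1}w_ng_n(r_1)g_n(r_2).
\]
The radial derivative of $T\nu_{q_2}$ at $r_1$ is $-(A_2/v_2)k$. Since $T\nu_{q_2}$ is radially decreasing, $k\geq0$ on $(0,\pi)^2$.

We have $y_n'=(A/v)g_n$, $(vg_n)'=vz_n'$ and $\partial_q=-(v^2/A)\partial_r$. Hence $\partial_qy_n=-vg_n$ and $\partial_q^2y_n=v^3z_n'/A$, so that
\[
J_{11}=-\frac{v_1^3A_2}{A_1v_2}\,k,\qquad J_{22}=-\frac{v_2^3A_1}{A_2v_1}\,k,\qquad J_{12}=v_1v_2\,Q .
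\]
The Hessian is therefore negative semidefinite wherever $|Q|\leq k$. By symmetry and continuity, it suffices to prove this inequality on the triangle
\[
\mathcal T=\{0<r_2\leq r_1,\ r_1+r_2<\pi\}.
\]

Let $\Phi_n=\sqrt{A/\ell_n}\,z_n'$ and $\Psi_n=\sqrt A\,g_n$. Both vanish at $r=0$. By \eqref{eq:zn} and the formulas for $y_n$ and $y_n'$,
\[
\Phi_n'=b\,\Phi_n-\sqrt{\ell_n}\,\Psi_n,\qquad\Psi_n'=\sqrt{\ell_n}\,\Phi_n-b\,\Psi_n,\qquad b:=\frac Av-\frac{A'}{2A}.
\]
Consider
\[
U_\pm=\sqrt{A_1A_2}\,(k\pm Q)=\sum_{n\geq1}w_n\big(\Phi_n(r_1)\Phi_n(r_2)\pm\Psi_n(r_1)\Psi_n(r_2)\big).
\]
When $\partial_{r_2}\pm\partial_{r_1}$ is applied to $U_\pm$, the terms containing $\sqrt{\ell_n}$ cancel. This leaves
\begin{equation}
\label{eq:system}
(\partial_{r_2}\pm\partial_{r_1})U_\pm=\big(b(r_2)\pm b(r_1)\big)U_\mp=\big(b(r_2)\pm b(r_1)\big)\big(2\sqrt{A_1A_2}\,k-U_\pm\big).
\end{equation}
Lemma \ref{lem:b} in the Appendix shows that $b(r_2)\geq b(r_1)>0$ on $\mathcal T$.

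Fix $(r_1,r_2)\in\mathcal T$. The segment $\tau\mapsto(r_1\mp(r_2-\tau),\tau)$, $0<\tau\leq r_2$, lies in $\mathcal T$ and ends at $(r_1,r_2)$. Along it, $U_\pm$ tends to $0$ as $\tau\searrow0$. By \eqref{eq:system} and $k\geq0$, it is non-decreasing wherever it is negative. Hence $U_\pm\geq0$, which is $|Q|\leq k$.
\end{proof}

\begin{proposition}
\label{prop:hemi}
Let $m>2$. At most one radially decreasing ground state is supported in $\overline\Omega$.
\end{proposition}

\begin{proof}
We use the height function of \cite{DYY}. For a non-decreasing $q:(0,1)\to[2,\infty)$, set
\[
\rho^{[q]}=\int_0^1\nu_{q(a)}\dd a,\qquad h(a)=\int_0^aq .
\]
By the layer-cake formula, every radially decreasing probability density $\rho$ supported in $\overline\Omega$ has this form. Indeed, take for $h$ the inverse of $z\mapsto\int\min\{\rho,z\}\dd\sigma$, so that $h'(a)=1/\sigma(\{\rho>h(a)\})$ a.e.

For each $x$, the set of $a$ with $\nu_{q(a)}(x)>0$ is an initial interval of $(0,1)$. Therefore $\rho^{[q]}(x)^m=\int_0^1mh(a)^{m-1}\nu_{q(a)}(x)\dd a$, and
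\[
E[\rho^{[q]}]=\frac m{m-1}\int_0^1h(a)^{m-1}\dd a-\frac\kappa2\int_0^1\!\!\int_0^1J(q(a),q(a'))\dd a\dd a' .
\]
Fubini's theorem applies whenever the first term is finite, because then $\rho^{[q]}\in L^2$. The first term is strictly convex in $q$, as $m>2$. The second is convex by Lemma \ref{lem:concave}. Hence there is at most one minimizing $q$.
\end{proof}

\subsection{Energy minimizers}

\begin{theorem}[Global energy minimizers for $m>2$]
\label{thm:general}
Let $m>2$, $d\geq1$, and let $W$ be attractive. With $\kappa_1$ and $\bar\theta$ as in \eqref{eq:constants}, set
\[
\kappa_*=\frac12\Big(\frac{2\pi}{\pi-\bar\theta}\Big)^{m-1}\kappa_1 .
\]
\begin{enumerate}
\item For $\kappa<\kappa_c$, and in particular for $\kappa<\frac2m\kappa_1$, the only ground state is $\rhou$.
\item For $\kappa\geq\kappa_*$, the ground states are the rotations of a single radially decreasing density, which is supported in a closed hemisphere.
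\end{enumerate}
If $W$ is a concave function of $\cos\theta$, then $\kappa_*\leq2^{2m-3}\kappa_1$.
\end{theorem}

\begin{proof}
Part (1) is in Proposition \ref{prop:uni}, and the last statement follows from $\bar\theta\leq\pi/2$. For (2), let $\rho$ be a radially decreasing ground state that is not supported in $\overline\Omega$. By Proposition \ref{prop:hemi}, it suffices to show that $\kappa<\kappa_*$.

Take $D$ from \eqref{eq:D} for the reflection $x_1\mapsto-x_1$, and define a symmetric non-negative measure on $\bbs^d\times\bbs^d$ by
\[
\mathrm d\Pi=\frac{d+1}{2\mu_1}\,x_1y_1D(x,y)\dd\sigma(x)\dd\sigma(y).
\]
For radial $f,g\in L^2$,
\begin{equation}
\label{eq:Pi}
\iint f(x)g(y)\dd\Pi=\frac{d+1}{\mu_1}\langle x_1f,T(x_1g)\rangle,\qquad\iint f(x)\dd\Pi=(d+1)\int fx_1^2\dd\sigma .
\end{equation}
We show in Appendix \ref{app:Lambda} that
\begin{equation}
\label{eq:Lambda}
\Lambda:=\Pi(\Omega\times\Omega)=\frac{\pi-\bar\theta}{2\pi}.
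\end{equation}
On $\Omega$, the density $\rho$ decreases with $r$, while the mean $\sin^2r/d$ of $x_1^2$ over $\partial B_r$ increases. By the arithmetic--geometric mean inequality, \eqref{eq:Pi} and Chebyshev's integral inequality,
\[
\iint_{\Omega\times\Omega}\sqrt{\rho(x)\rho(y)}\dd\Pi\leq(d+1)\int_\Omega\rho x_1^2\dd\sigma\leq\int_\Omega\rho\dd\sigma<1 .
\]
Jensen's inequality for the convex decreasing function $z\mapsto z^{2-m}$ then yields
\[
\iint_{\Omega\times\Omega}\big(\rho(x)\rho(y)\big)^{1-m/2}\dd\Pi>\Lambda^{m-1}.
\]

Now $\rho$ is bounded below on $\Omega$ by a positive constant. Hence $\varphi=x_1\rho^{1-m/2}\chi_\Omega$ is bounded and has mean zero, and $\rho+\epsilon\varphi$ is admissible for small $|\epsilon|$. The second variation is non-negative, so
\[
\frac m{2(d+1)}=m\int\rho^{m-2}\varphi^2\dd\sigma\geq\kappa\langle\varphi,T\varphi\rangle>\frac{\kappa\mu_1}{d+1}\Lambda^{m-1}.
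\]
This is $\kappa<\kappa_*$.
\end{proof}

\subsection{Potentials close to the quadratic one}
\label{subsect:near}

Theorems \ref{thm:quad} and \ref{thm:general} together close the interval $[\kappa_c,\kappa_*)$ for all attractive potentials near $W_0$. These include the transformer potential with small $\beta$ and the power laws with $\alpha$ near $2$.

\begin{theorem}[Global energy minimizers near $W_0$]
\label{thm:near}
For $m>2$ and $d\geq1$ there is $\epsilon>0$ with the following property. If $W$ is attractive and Lipschitz, and $\|W'-W_0'\|_\infty\leq\epsilon$, then $\kappa_c<\kappa_1$, and for every $\kappa\geq\kappa_c$ there is exactly one non-uniform ground state up to rotation. Its support is a cap of radius less than $\pi$.
\end{theorem}

\begin{proof}
For small $\epsilon$, $\gamma$ is close to $0$ and \eqref{eq:first} holds. Proposition \ref{prop:uni} then gives $\kappa_c<\kappa_1$ and existence.

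Suppose the remaining claims fail. Then there are $W_j\to W_0$ in the Lipschitz norm, after adding constants, and non-uniform radially decreasing ground states $\rho_j,\tilde\rho_j$ for $(W_j,\kappa^{(j)})$, such that either $\rho_j\neq\tilde\rho_j$ or $\rho_j$ has full support. By Theorem \ref{thm:general} we may assume $\kappa^{(j)}\to\kappa\in(0,\infty)$. Along a subsequence, $\rho_j$ and $\tilde\rho_j$ converge to ground states for $(W_0,\kappa)$. Neither limit is $\rhou$: this would force $\kappa\leq\kappa_c(W_0)<\kappa_1(W_0)$, against Lemma \ref{lem:isolated}. By Theorem \ref{thm:quad}, both limits equal the same $\rho_\xi$, with $-1<\xi<\bar\xi$.

Write \eqref{eq:EL} as $\rho_j=g(V_j)$, where $g(z)=(z_+/(p+1))^p$ and $V_j=\lambda_j+\kappa^{(j)}T_j\rho_j$, and similarly for $\tilde\rho_j$. The functions $T_j\rho_j$ and $T_j\tilde\rho_j$ converge in the Lipschitz norm, and the mass constraint makes the multipliers converge. Thus
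\[
V_j,\ \widetilde V_j\longrightarrow V=\kappa s\,(\xi+t)\quad\text{in the Lipschitz norm}.
\]
For large $j$ the supports are therefore proper caps, and so $\rho_j\neq\tilde\rho_j$.

We have $\rho_j-\tilde\rho_j=\Gamma_j(V_j-\widetilde V_j)$, with $\Gamma_j=\int_0^1g'(\tau V_j+(1-\tau)\widetilde V_j)\dd\tau$. Near $\{V=0\}$, the radial derivatives of $V_j$ and $\widetilde V_j$ are bounded above by a negative constant. Hence $\Gamma_j$ is bounded in $L^q$ for $1<q<1/(1-p)$. It converges a.e., and therefore in $L^1$, to $g'(V)$. The functions $\psi_j=(V_j-\widetilde V_j)/\|V_j-\widetilde V_j\|_\infty$ satisfy
\[
\psi_j=\mathrm{const}+\kappa^{(j)}T_j(\Gamma_j\psi_j),\qquad\int\Gamma_j\psi_j\dd\sigma=0 .
\]
They are uniformly Lipschitz, so a subsequence converges uniformly to a radial $\psi\neq0$ with
\[
\psi=\mathrm{const}+\kappa t\int t\,g'(V)\psi\dd\sigma,\qquad\int g'(V)\psi\dd\sigma=0 .
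\]
Thus $\psi$ is a multiple of $t-\bar t$, where $\bar t$ is the mean of $t$ for the weight $g'(V)$. On $\{t>-\xi\}$ this weight equals $p(\xi+t)^{p-1}/(\kappa sI_p)$. It follows that
\[
1=\kappa\int g'(V)(t-\bar t)^2\dd\sigma=\frac p{sI_p}\Big(I_{p+1}-\frac{I_p^2}{I_{p-1}}\Big)=-\frac{s'}{sL}.
\]
By \eqref{eq:sprime} this means $K'(\xi)=0$, which contradicts Lemma \ref{lem:K}.
\end{proof}

\section{Non-uniqueness of energy minimizers}
\label{sect:ex}

\subsection{Case $1<m<2$}

As in the construction of multiple steady states in \cite{DYY}, we use a potential with widely separated scales.

\begin{theorem}
\label{thm:ex1}
Let $1<m<2$ and $d\geq1$. There are a smooth attractive potential and a sequence $\kappa^{(j)}\to\infty$ such that, at each $\kappa^{(j)}$, two non-uniform ground states are not rotations of each other.
\end{theorem}

\begin{proof}
Let $r_j=2^{-j^2}$, $c_j=e^{-1/r_{j+1}}$ and $M_j=v(r_j)^{1-m}$. Choose a smooth strictly increasing $W$, flat at $0$ and $\pi$, with $W(0)=0$ and
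\[
c_j\leq W\leq(1+1/j)c_j\quad\text{on }[r_{j+1},r_j/2]
\]
for all large $j$. This is possible because $c_j$ decays faster than every power of $r_{j+1}$. For large $j$ we then have $W\leq c_j/4$ on $[0,r_{j+1}/2]$.

Fix $\eta>0$ with $\eta^{2/m}\leq1/2$. Suppose that for some $\kappa$ a ground state has $\int\rho^m\dd\sigma=\eta M_{j+1}$. By Young's convolution inequality,
\begin{equation}
\label{eq:Young}
\iint_{\dist(x,y)<r}\rho(x)\rho(y)\dd\sigma\dd\sigma\leq\|\rho\|_m^2\,v(r)^{2-2/m}.
\end{equation}
For $r=r_{j+1}$ the right-hand side is $\eta^{2/m}$, so
\[
E[\rho]\geq\frac{\eta M_{j+1}}{m-1}+\frac{\kappa c_j}2(1-\eta^{2/m}).
\]
The uniform densities on $B_{r_{j+1}/4}$ and on $B_{r_j/4}$ give, with $C=C(m,d)$,
\[
E[\rho]\leq CM_{j+1}+\frac{\kappa c_j}8,\qquad E[\rho]\leq CM_j+\frac{\kappa c_j}2\Big(1+\frac1j\Big).
\]
The first comparison yields $\kappa c_j\leq8CM_{j+1}$. The second then yields
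\[
\frac\eta{m-1}\leq C\frac{M_j}{M_{j+1}}+4C\Big(\frac1j+\eta^{2/m}\Big).
\]
Since $2/m>1$, this is false for a small fixed $\eta$ and all large $j$. So no ground state, for any $\kappa$, has $\int\rho^m\dd\sigma=\eta M_{j+1}$.

On ground states, $\int\rho^m\dd\sigma$ is bounded for bounded $\kappa$. It tends to infinity with $\kappa$, by \eqref{eq:Young} and because $\min E=o(\kappa)$. For large $j$, consider the set of $\kappa$ admitting a ground state below the level $\eta M_{j+1}$, and the set admitting one above it. Both are non-empty, both are closed by Lemma \ref{lem:basic}, and they cover $(0,\infty)$. They therefore share a point $\kappa^{(j)}$. Necessarily $\kappa^{(j)}\to\infty$, so both ground states are non-uniform for large $j$.
\end{proof}

\subsection{Case of large $m$ and $d=1$}

The next proof exponentiates a power series, as in the classical inequalities of Szeg\H{o} and Lebedev--Milin.

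\begin{theorem}
\label{thm:ex2}
Let $d=1$. For every sufficiently large $m$, there are an attractive trigonometric polynomial $W$ and a value of $\kappa$ at which two non-uniform ground states are not rotations of each other.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic} we may restrict to even densities. Write $\rho=1+u/m$ and $\hat u_k=\int u\cos k\theta\dd\sigma$, and set
\[
\mathcal G_m[u]=\int(1+u/m)^m\dd\sigma-1-\hat u_1^2 .
\]
Since $u$ has mean zero, for $m\geq3$ we have
\begin{equation}
\label{eq:coercive}
\int(1+u/m)^m\dd\sigma\geq\int(u_+/3)^3\dd\sigma\geq(\|u\|_{L^1}/6)^3 .
\end{equation}

{\em The limit $m\to\infty$.} Take any sequence with $m\to\infty$, $u$ bounded in $L^1$, and $\hat u_k\to a_k$ for each $k$. Write $\exp(\sum_{k\geq1}a_kz^k)=\sum_{k\geq0}b_kz^k$ for $|z|<1$. By Jensen's inequality, replacing $u$ by its Poisson integral at radius $R<1$ does not increase $\int(1+u/m)^m\dd\sigma$. These Poisson integrals converge uniformly to $2\operatorname{Re}\sum a_kR^ke^{ik\theta}$. By Parseval's identity, $\liminf\int(1+u/m)^m\dd\sigma\geq\sum b_k^2R^{2k}$. As $b_0=1$ and $b_1=a_1$, letting $R\nearrow1$ gives
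\begin{equation}
\label{eq:liminf}
\liminf\mathcal G_m[u]\geq\sum_{k\geq2}b_k^2 .
\end{equation}

By \eqref{eq:coercive} and \eqref{eq:liminf}, the non-negative numbers $\delta_m=-\inf\mathcal G_m$ tend to $0$. Moreover, if $\limsup\mathcal G_m[u]\leq0$ along the sequence, then the exponential equals $1+qz$ with $q=a_1\in[-1,1]$, and so $k^2a_k^2=q^{2k}$. Conversely, for $|q|<1$ the function $u=\log|1+qe^{i\theta}|^2$ is admissible for large $m$. It has $k^2\hat u_k^2=q^{2k}$, and $\mathcal G_m[u]\leq0$ because $(1+u/m)^m\leq e^u$.

{\em The potential.} Let $F(y)=(y-\frac13)^2(y-\frac23)^2=\sum_{k=0}^4c_ky^k$ and $\epsilon=\sqrt{\delta_m}+1/m$. For $|\tau|\leq1$ define
\[
W(\theta)=-\cos\theta+\epsilon\sum_{k=1}^4c_kk^2\cos k\theta,\qquad\kappa=\frac{2m^2}{m-1}(1+\epsilon\tau).
\]
For large $m$ this potential is attractive, since $|\sin k\theta|\leq k\sin\theta$. We have
\[
(m-1)\big(E[\rho]-E[\rhou]\big)=\mathcal G_m[u]+\epsilon\Big(\sum_{k=1}^4c_kk^2\hat u_k^2-\tau\hat u_1^2\Big)+O\big(\epsilon^2\|u\|_{L^1}^2\big).
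\]
Consider ground states along any sequence with $m\to\infty$ and $\tau\to\tau_\infty$. By \eqref{eq:coercive}, the functions $u$ are bounded in $L^1$, and $\mathcal G_m[u]\leq O(\epsilon)$. Hence $k^2\hat u_k^2\to q^{2k}$ along a subsequence. Compare their energies with those of the logarithmic test functions, divide by $\epsilon$, and use $\mathcal G_m\geq-\delta_m=o(\epsilon)$. It follows that $q^2$ minimizes $F(y)-\tau_\infty y$ on $[0,1]$.

Fix $\tau_0\in(0,1)$ so small that these minimizers lie within $\frac1{12}$ of $\{\frac13,\frac23\}$ whenever $|\tau_\infty|\leq\tau_0$. Since $F(1-y)=F(y)$, they are near $\frac13$ for $\tau_\infty=-\tau_0$ and near $\frac23$ for $\tau_\infty=\tau_0$. Therefore, for all large $m$ and all $|\tau|\leq\tau_0$, every even ground state satisfies
\[
\big|\hat u_1^2-\tfrac13\big|\leq\tfrac1{10}\qquad\text{or}\qquad\big|\hat u_1^2-\tfrac23\big|\leq\tfrac1{10},
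\]
and each alternative occurs at one endpoint. By Lemma \ref{lem:basic}, each occurs for a closed set of $\tau$, so both occur for some $\tau$. The centres of mass of these two ground states have different non-zero norms $|\hat u_1|/m$.
\end{proof}

\begin{remark}
Up to a constant, these potentials tend to $W_0$ as $m\to\infty$. Hence, for $d=1$, the number $\epsilon$ in Theorem \ref{thm:near} cannot be chosen independently of $m$.
\end{remark}

\appendix

\section{Supporting result for Lemma \ref{lem:concave}}

\begin{lemma}
\label{lem:b}
Let $b=A/v-\alpha\cot r$, with $\alpha=(d-1)/2$. If $0<r_2\leq r_1\leq\pi-r_2$, then $b(r_2)\geq b(r_1)>0$.
\end{lemma}

\begin{proof}
Positivity is clear for $r\geq\pi/2$. For $r<\pi/2$ we have $A\sin r=d\int_{B_r}t\dd\sigma\geq d\,v\cos r$, so again $b>0$. It now suffices to show that on $(0,\pi/2]$ the function $b$ is decreasing and $b(r)\geq b(\pi-r)$.

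From $v'=A$ and $A'=2\alpha A\cot r$ we get
\[
b'=\phi-b^2,\qquad\phi(r)=\frac{\alpha(\alpha+1)}{\sin^2r}-\alpha^2 ,
\]
and $\phi'\leq0$ on $(0,\pi/2]$. Near $0$ we have $b\sim(\alpha+1)/r$, and hence $b'\sim-(\alpha+1)/r^2$. Since $b''+2bb'=\phi'\leq0$, the derivative $b'$ stays negative up to $\pi/2$.

Put $X(r)=b(r)-b(\pi-r)$ and $Y(r)=b(r)+b(\pi-r)>0$. Then
\[
X'=2\phi-\tfrac12(X^2+Y^2),\qquad Y'=-XY,\qquad X''=2\phi'-XX'+XY^2 .
\]
Also $X\sim1/r$ near $0$, and $X(\pi/2)=0$. If $X$ were negative somewhere in $(0,\pi/2)$, it would have a negative interior minimum. At that point the last equation gives $X''<0$, which is impossible.
\end{proof}

\section{Proof of \eqref{eq:Lambda}}
\label{app:Lambda}

First let $W=-w(\cos\theta)$ be a polynomial potential. Average $x_1y_1w(x\cdot y)$ over $x\in\partial B_{r_1}$ and $y\in\partial B_{r_2}$. If $\zeta$ denotes a coordinate on the unit sphere indicated, the result is
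\begin{multline*}
\frac{\sin r_1\sin r_2}d\operatorname*{mean}_{\bbs^{d-1}}\big[\zeta\,w(\cos r_1\cos r_2+\zeta\sin r_1\sin r_2)\big]\\
=\frac{\sin^2r_1\sin^2r_2}{d^2}\operatorname*{mean}_{\bbs^{d+1}}\big[w'(\cos r_1\cos r_2+\zeta\sin r_1\sin r_2)\big].
\end{multline*}
The equality is an integration by parts, or the fundamental theorem of calculus if $d=1$. Since $\frac{d+1}dA(r)\sin^2r$ is the radial density of the uniform probability measure $\tilde\sigma$ on $\bbs^{d+2}$,
\[
(d+1)^2\langle x_1\chi_\Omega,T(x_1\chi_\Omega)\rangle=\iint_{\{x\cdot e>0,\ y\cdot e>0\}}w'(x\cdot y)\dd\tilde\sigma(x)\dd\tilde\sigma(y).
\]
The right-hand side does not depend on the pole $e\in\bbs^{d+2}$, so we may average over it. Two points at distance $\theta$ both lie in a uniformly random hemisphere with probability $(\pi-\theta)/(2\pi)$. As $\mathrm dW=w'(\cos\theta)\sin\theta\dd\theta$, we obtain
\[
(d+1)\langle x_1\chi_\Omega,T(x_1\chi_\Omega)\rangle=\frac1d\int_{(0,\pi)}\frac{\pi-\theta}{2\pi}A(\theta)\sin\theta\dd W(\theta).
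\]
After an integration by parts on the right, both sides are continuous for the norm $\|W\|_1$. The identity therefore holds for every attractive $W$, and division by $\mu_1$ gives \eqref{eq:Lambda}.

\begin{thebibliography}{99}

\bibitem{BT} A. Baernstein II and B. A. Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43 (1976), 245--268.

\bibitem{BDF} M. Burger, M. Di Francesco and M. Franek, Stationary states of quadratic diffusion equations with long-range attraction, \emph{Commun. Math. Sci.} 11 (2013); arXiv:1103.5365.

\bibitem{CG} J. A. Carrillo and R. S. Gvalani, Phase transitions for nonlinear nonlocal aggregation-diffusion equations, \emph{Comm. Math. Phys.} 382 (2021); arXiv:1912.01965.

\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao, Uniqueness and non-uniqueness of steady states of aggregation-diffusion equations, \emph{Comm. Pure Appl. Math.} 75 (2022); arXiv:1908.09782.

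\bibitem{FS} I. Fatkullin and V. Slastikov, Critical points of the Onsager functional on a sphere, \emph{Nonlinearity} 18 (2005), 2565--2580.

\bibitem{FPfast} R. C. Fetecau and H. Park, Ground states and phase transitions for an aggregation model with fast diffusion on sphere, arXiv:2512.18358.

\bibitem{FPstab} R. C. Fetecau and H. Park, Stability of equilibria of an aggregation-diffusion energy on sphere, arXiv:2608.26415.

\bibitem{FPV} R. C. Fetecau, H. Park and V. Vaidya, Global energy minimizers for a diffusion-aggregation model on sphere, \emph{Nonlinearity} 39 (2026), 055011; arXiv:2509.23227.

\bibitem{FL} A. Frouvelle and J.-G. Liu, Dynamics in a kinetic model of oriented particles with phase transition, \emph{SIAM J. Math. Anal.} 44 (2012), 791--826.

\bibitem{Kaib} G. Kaib, Stationary states of an aggregation equation with degenerate diffusion and bounded attractive potential, \emph{SIAM J. Math. Anal.} 49 (2017); arXiv:1604.07298.

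\bibitem{MR} K. Mun and M. Rosenzweig, Phase transitions for the noisy transformer model in arbitrary dimension, arXiv:2606.05140.

\bibitem{SS} A. Shalova and A. Schlichting, Solutions of stationary McKean--Vlasov equation on a high-dimensional sphere and other Riemannian manifolds, arXiv:2412.14813.

\bibitem{Wein} H. F. Weinberger, A maximum property of Cauchy's problem, \emph{Ann. of Math.} 64 (1956), 505--513.

\end{thebibliography}

\end{document}
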